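\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,parskip}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Poi}{\mathrm{Poi}}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\title{The Matching Function of an Arbitrary Network:\\ Any Rankings, Any Number of Offers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Angelis and Bramoull\'e derive the matching function of a random application network in which one side is heterogeneous, rankings are uniformly random, and each vacancy makes one offer. We remove all three restrictions. If links are independent and each has probability at most $\eps$, one system of equations gives the job-finding probabilities with an average error of $O(\sqrt{\eps\ln(1/\eps)})$ per agent. The constant is absolute, degrees are unrestricted, and the exponent $1/2$ is optimal. Under uniformly random rankings we draw three conclusions. Dispersion of search intensities, on one side or both, lowers hiring in large markets for any number of offers; it does so in all finite markets exactly when that number is one or unlimited. Networks with equal expected degrees on each side maximize hiring in large markets. And a CES matching function with parameter $\gamma$ can be generated at every tightness if and only if vacancies may make at least $\gamma$ offers.
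\end{abstract}

\section{Introduction}

How many hires a labor market produces depends on who applies where, on how the two sides rank each other, and on what a firm does when it is turned down. An aggregate matching function summarizes all three. Deriving it from them tells us which changes in the market will shift it.

\citet{AB}, henceforth AB, carry out such a derivation on a random network of applications. Their main theorem states that the job-finding probability in a large market is
\begin{equation}\label{eq:AB}
f=1-M_G\Big(-\frac{1-e^{-\bar d_V}}{\bar d_V}\Big),
\end{equation}
where $M_G$ is the moment-generating function of applicants' search intensities and $\bar d_V$ is the mean number of applications per vacancy. Their second theorem shows that a mean-preserving spread of intensities lowers $f$. Both results assume that the link probability $p_{ij}$ depends on one index only, that all applicants to a job are equally likely to be ranked first, and that a rejected firm makes no further offer. AB list general link probabilities, vertical heterogeneity and repeated offers as matters outside their analysis.

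Our first contribution is a matching function that covers all three at once. Every pair has its own link probability and its own distribution of match qualities, and every vacancy has its own limit on the number of offers. Theorem~\ref{thm:main} gives the job-finding probabilities with an error that depends only on the largest link probability. It therefore applies to sparse networks, dense networks, and mixtures of the two. Proposition~\ref{prop:lower} shows that the error bound is optimal up to logarithmic factors.

Repeated offers are the source of the difficulty. With one offer per vacancy, different vacancies act independently. With more, one rejection can start a chain of further rejections, and in a dense network these chains can be arbitrarily long. With no limit on offers the outcome is a stable matching, the case considered by \citet{Kircher}.

Our equations are of the form proposed by \citet{Arnosti22}, who models the interest that an agent receives as a Poisson variable. He proves that his model has a unique solution and demonstrates its accuracy at small capacities numerically. The rigorous limit theorems that we know of rely on special structure. Examples are short lists with particular preference distributions \citep{Arnosti23}, homogeneous or tiered markets \citep{KMQ,AASY,AH}, and random utilities with extreme-value limits \citep{Menzel}. What Theorem~\ref{thm:main} adds is a proof of accuracy, with a nearly optimal rate, that is uniform over networks, rankings and offer limits.

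Our second contribution concerns match efficacy, under AB's assumption of uniformly random rankings. Theorem~\ref{thm:disp} extends their dispersion result to both sides at once, to any underlying network, and to any offer limits. It also determines for which common offer limits the result holds exactly in finite markets. Theorem~\ref{thm:opt} finds the largest job-finding probability compatible with a given number of applications, and all networks that attain it. Related comparisons are known for other allocation rules: see \citet{NSP} for greedy online matching and \citet{ASY} for maximum matching in spatial markets.

Our third contribution concerns the CES form. AB's exact representation of it requires $\gamma\le1$, and they note that \citet{dHRW} use $\gamma=1.27$. We show that with $k$ offers per vacancy the restriction is exactly $\gamma\le k$.

Section~\ref{sec:setup} describes the model. Section~\ref{sec:main} states the general formula, and Section~\ref{sec:impl} develops its implications. Section~\ref{sec:concl} lists what remains open. Proofs are in the appendices.

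\section{The setup}\label{sec:setup}

There are $U$ applicants, indexed by $i$, and $V$ vacancies, indexed by $j$. Tightness is $\theta=V/U$. A link $ij$ is an application. It carries two scores $(s_{ij},t_{ij})\in[0,1]^2$. Applicant $i$ ranks her links by $s_{ij}$ and vacancy $j$ ranks its links by $t_{ij}$. \emph{Lower scores are better.}

\begin{definition}[Random network]
For each pair $ij$, let $P_{ij}$ be a measure on $[0,1]^2$ with atomless marginals and total mass $p_{ij}\le1$. Independently across pairs, link $ij$ is present with probability $p_{ij}$, and its scores then have law $P_{ij}/p_{ij}$. Rankings are \emph{neutral} if every $P_{ij}$ is $p_{ij}$ times Lebesgue measure.
\end{definition}

Thus some applicants may be better qualified everywhere, some jobs may pay more, and the two scores of a link may be correlated or even equal.

\textbf{Offers}. Vacancy $j$ has an offer limit $k_j\in\{1,2,\dots,\infty\}$. Its \emph{shortlist} consists of its $k_j$ best applicants, or all of them if there are fewer. It approaches them in order, moving on whenever it is rejected. An applicant holds her best offer so far and rejects the others. This is deferred acceptance \citep{GS}. It ends in a matching that is \emph{stable}: no shortlisted link is preferred by both of its endpoints to their outcomes. AB's protocol is the case of neutral rankings with all $k_j=1$.

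Let $H$ be the number of hires, $f_i$ the probability that $i$ is hired, and $f=\E H/U$. We use the following standard consequences of stability.

\begin{lemma}\label{lem:stable}
Fix the shortlists and the rankings.
\begin{enumerate}
\item[(i)] All stable matchings match the same agents.
\item[(ii)] Adding one agent with her links, all other shortlisted links being kept, raises $H$ by $0$ or $1$. It changes the set of hired applicants by at most two elements.
\item[(iii)] Let the ordered list $\ell$ of one agent's links vary, with everything else fixed, including how the other side ranks her. There are a set $B$ and a function $g:B\to\{0,1\}$ with the following property. If $i$ is the first element of $\ell$ in $B$, then $H(\ell)=H(\emptyset)+g(i)$. If there is no such element, then $H(\ell)=H(\emptyset)$.
\end{enumerate}
\end{lemma}
\begin{proof}See Appendix~\ref{app:setup}.\end{proof}

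By (ii), redrawing one vacancy's links changes $H$ by at most one. The Efron--Stein inequality then gives $\mathrm{Var}(H)\le V$, so it is enough to study expectations.

\section{Matching in an arbitrary network}\label{sec:main}

Suppose applicant $i$ would keep an offer of score $s$ with probability $x_i(s)$. Put
\[
c_j(t)=\sum_i\int_{t'\le t}P_{ij}(ds,dt'),\qquad
b_j[x](t)=\sum_i\int_{t'\le t}x_i(s)\,P_{ij}(ds,dt').
\]
The first is the expected number of applicants to $j$ with score at most $t$. The second counts only those who would keep its offer. The vacancy reaches score $t$ if there are none of the latter and fewer than $k_j$ of the rest. If these counts were independent Poisson variables, this would have probability
\begin{equation}\label{eq:v}
v_j[x](t)=e^{-b}\Pr\{\Poi(c-b)<k_j\}=e^{-c}\sum_{0\le l<k_j}\frac{(c-b)^l}{l!},
\end{equation}
where $c=c_j(t)$ and $b=b_j[x](t)$. Note that \eqref{eq:v} is nonincreasing in $b$.

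In turn, let $a_i(s)$ be the expected number of offers to $i$ with score at most $s$. If that count were Poisson, $x_i(s)$ would equal $e^{-a_i(s)}$. This suggests the system
\begin{equation}\label{eq:sys}
a_i(s)=\sum_j\int_{s'\le s}v_j[e^{-a}](t)\,P_{ij}(ds',dt),\qquad 1\le i\le U,\quad s\in[0,1].
\end{equation}

\begin{lemma}\label{lem:unique}
System \eqref{eq:sys} has exactly one nonnegative solution.
\end{lemma}
\begin{proof}See Appendix~\ref{app:main}.\end{proof}

We can now state the main result. Write $\kappa(\eps)=\sqrt{\eps\ln(e/\eps)}$. Throughout, $C$ denotes an absolute constant whose value may change.

\begin{theorem}\label{thm:main}
Let $0<\eps\le1$. For every random network with all $p_{ij}\le\eps$, and all offer limits, the solution of \eqref{eq:sys} satisfies
\[
\sum_{i=1}^U\Big|f_i-\big(1-e^{-a_i(1)}\big)\Big|\le C\,\kappa(\eps)\,(U+V).
\]
\end{theorem}
\begin{proof}See Appendix~\ref{app:main}.\end{proof}

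The proof never follows a rejection chain. We modify the offer process so that an applicant leaves it once her exposure to offers slightly exceeds the prediction. This bounds the joint probability of any set of rejections, and hence how far any set of vacancies must search. If a small fraction of vacancies also give up early, that bound implies that hardly any applicant ever leaves. We obtain an upper bound on hiring for each applicant and a lower bound for each vacancy. Both sides count the same hires, so both bounds are nearly tight.

The power of $\eps$ cannot be improved.

\begin{proposition}\label{prop:lower}
There is a constant $c_0>0$ with the following property. For every small enough $\eps$, some market with all $p_{ij}=\eps$ has
\[
\sum_i\big(1-e^{-a_i(1)}\big)-\E H\ \ge\ c_0\,\frac{\sqrt\eps}{\ln(1/\eps)}\,(U+V).
\]
\end{proposition}
\begin{proof}See Appendix~\ref{app:main}.\end{proof}

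\section{Implications for functional form and efficacy}\label{sec:impl}

In this section rankings are neutral. We first solve the system in special cases, then compare networks, and finally turn to the CES form.

\subsection{Two-sided heterogeneity and other special cases}

Let $\phi(a)=(1-e^{-a})/a$, with $\phi(0)=1$, and let
\[
\Psi_k(b,r)=\int_0^1e^{-bt}\Pr\{\Poi(rt)<k\}\,dt .
\]
Under neutral rankings $a_i(s)=a_is$, and \eqref{eq:sys} becomes
\begin{equation}\label{eq:neutral}
a_i=\sum_jp_{ij}\Psi_{k_j}(b_j,c_j-b_j),\qquad b_j=\sum_ip_{ij}\phi(a_i),\qquad c_j=\sum_ip_{ij}.
\end{equation}
The factor $\Psi_{k_j}$ equals $\phi(c_j)$ if $k_j=1$ and $\phi(b_j)$ if $k_j=\infty$.

Consider a vacancy with $\Poi(c)$ applicants, each of whom would accept with probability $y$. With offer limit $k$, it is filled with probability
\begin{equation}\label{eq:N}
N_k(c,y)=1-\E(1-y)^{\min\{k,\Poi(c)\}}=\int_0^c ye^{-y\tau}\Pr\{\Poi((1-y)\tau)<k\}\,d\tau .
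\end{equation}
For $c,y>0$, this is strictly increasing in both arguments and strictly concave in $c$. Also $b\,\Psi_k(b,c-b)=N_k(c,b/c)$.

\begin{corollary}\label{cor:two}
Draw applicant intensities $d_i$ from $G$ and vacancy intensities $\hat d_j$ from $\hat G$, all independently. Both distributions are on $[0,\infty)$, with finite positive means $\bar d_U=\theta\bar d_V$ and $\bar d_V$. Let $p_{ij}=\min\{1,d_i\hat d_j/(\bar d_UU)\}$ and $k_j=k$. As $U\to\infty$ with $V/U\to\theta$,
\[
f\to1-M_G(-z),
\]
where $z\in(0,1]$ is the unique positive root of
\begin{equation}\label{eq:two}
1-M_G(-z)=\theta\,\E N_k\Big(\hat d,\ \frac{1-M_G(-z)}{\bar d_Uz}\Big).
\end{equation}
A nontrivial mean-preserving spread of $G$, of $\hat G$, or of both strictly lowers the limit.
\end{corollary}
\begin{proof}See Appendix~\ref{app:impl}.\end{proof}

For $k=1$ the root is $z=(1-M_{\hat G}(-1))/\bar d_V$. A degenerate $\hat G$ then gives \eqref{eq:AB}, which is AB's Theorem~1. A degenerate $G$ gives their Proposition~10.

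\subsection{Comparative statics}

\textbf{Dispersion}. Let $p_{ij}=\alpha_i\beta_jw_{ij}$. Here $(w_{ij})$ is any fixed nonnegative matrix, describing for instance geography or skills. The intensities $\alpha_i,\beta_j\ge0$ are independent and need not be identically distributed.

\begin{theorem}\label{thm:disp}
Replace any of the intensity distributions by mean-preserving spreads, and let $H'$ be the new number of hires. Suppose all $p_{ij}\le\eps\le1$ almost surely, before and after. Then, for all offer limits,
\[
\E H'\le\E H+C\,\kappa(\eps)\,(U+V).
\]
The error term can be dropped if only vacancy intensities are spread, or if all $k_j=1$, or if all $k_j=\infty$. For every other common offer limit $k$, there is a finite market in which spreading one applicant's intensity strictly raises $\E H$.
\end{theorem}
\begin{proof}See Appendix~\ref{app:impl}.\end{proof}

\textbf{The best network}. We next compare all matrices $(p_{ij})$ with the same mean vacancy degree $\bar d_V=\sum_{ij}p_{ij}/V>0$. Put
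\[
\eta(m)=\frac{m}{-\ln(1-m)},
\]
so that $\eta(1-e^{-a})=\phi(a)$. The function $\eta$ decreases from $1$ to $0$ on $(0,1)$. Hence there is a unique $f^*\in(0,1)$ with
\begin{equation}\label{eq:star}
f^*=\theta\,N_k\big(\bar d_V,\eta(f^*)\big).
\end{equation}

\begin{theorem}\label{thm:opt}
Let all $k_j=k$. The solution of \eqref{eq:neutral} satisfies $\frac1U\sum_i(1-e^{-a_i})\le f^*$. Equality holds if and only if $(p_{ij})$ has constant row sums and constant column sums. In particular, if all $p_{ij}\le\eps$, then
\[
f\le f^*+C\,\kappa(\eps)(1+\theta).
\]
\end{theorem}
\begin{proof}See Appendix~\ref{app:impl}.\end{proof}

In large markets, then, no pattern of sorting or segmentation improves on the Erd\H{o}s--R\'enyi network, in which all $p_{ij}$ are equal.

\subsection{The CES functional form}

As in AB's scaling condition, we let the mean degree vary with tightness.

\begin{corollary}\label{cor:ces}
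Let $\gamma>0$, let all $k_j=k$, and put $f_\gamma(\theta)=(1+\theta^{-\gamma})^{-1/\gamma}$.
\begin{enumerate}
\item[(i)] If $\gamma\le k$, then for every $\theta>0$ there is a unique finite $\bar d_V$ at which the large Erd\H{o}s--R\'enyi market has job-finding probability exactly $f_\gamma(\theta)$.
\item[(ii)] If $\gamma>k$ and $\theta>0$ is small enough, every sequence of networks with $\max p_{ij}\to0$ and $V/U\to\theta$ has $\limsup f<f_\gamma(\theta)$.
\end{enumerate}
\end{corollary}
\begin{proof}See Appendix~\ref{app:impl}.\end{proof}

So $\gamma=1.27$ cannot be generated at all tightness levels with one offer per vacancy, whatever the network. Two offers suffice.

\section{Concluding remarks}\label{sec:concl}

Theorem~\ref{thm:main} is uniform over networks, so it can be applied conditionally on latent characteristics such as location or occupation. It thus covers clustering that comes from proximity. It does not cover dependence between links that survives such conditioning, nor employers who pool several vacancies.

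Two questions about the rate remain open. A factor $\ln^{3/2}(1/\eps)$ separates Theorem~\ref{thm:main} from Proposition~\ref{prop:lower}. In addition, the example behind that proposition uses two tiers of jobs, so the error may be smaller under neutral rankings.

\appendix

\section{The setup}\label{app:setup}

\begin{proof}[Proof of Lemma~\ref{lem:stable}]
We use three classical facts about strict preferences \citep[see][]{RS}. The first is (i). The second is that the outcome of deferred acceptance does not depend on the order of proposals. The third is that no proposer can obtain a better partner by submitting a different list \citep{DF}.

(ii) By (i), we may let the newcomer's side propose, with the newcomer starting after everyone else has finished. From then on at most one proposer is active. The chain ends either with one more receiver matched or with one proposer exhausting her list. Both claims follow.

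(iii) Let the agent's side propose. Let $B$ be the set of $i$ whom she obtains by listing $i$ alone, and put $g(i)=H((i))-H(\emptyset)$. If she obtains $i$ under $\ell$, the same matching is stable under the list $(i)$. By (i), $i\in B$ and $H(\ell)=H((i))$. If she is unmatched, the matching is stable under the empty list. By the third fact, she never prefers an element of $B$ on her list to her outcome.
\end{proof}

\section{Matching in an arbitrary network}\label{app:main}

\begin{proof}[Proof of Lemma~\ref{lem:unique}]
This is the usual lattice argument; compare \citet{Arnosti22}. The right side of \eqref{eq:sys} is nondecreasing in $a$ and bounded by $V$. Iterating from $0$ therefore gives a least solution $a$. Every solution is continuous, and
\[
\sum_i\big(1-e^{-a_i(1)}\big)=\sum_i\int e^{-a_i}\,da_i=\sum_j\int v_j[e^{-a}]\,db_j[e^{-a}].
\]
The integral $\int v_j[x]\,db_j[x]$ is the probability that, in a Poisson process of applicants, one of the first $k_j$ would keep the offer. It is nondecreasing in $x$. So for another solution $\tilde a\ge a$ the right side is no larger, which forces $\tilde a_i(1)=a_i(1)$ for all $i$. Finally, \eqref{eq:sys} gives $d\tilde a_i\ge da_i$ as measures, so $\tilde a=a$.
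\end{proof}

For the theorem we need one Poisson approximation. Mark each link $ij$ \emph{acceptable} independently with probability $x_i(s_{ij})$. Let $\tilde v_j[x](t)$ be the probability that $j$ has fewer than $k_j$ links with $t_{ij}<t$ and that none of them is acceptable.

\begin{lemma}\label{lem:poi}
If all $p_{ij}\le\eps<1$, then $|\tilde v_j[x](t)-v_j[x](t)|\le3\eps$.
\end{lemma}
\begin{proof}
Let $\pi_i$ and $\rho_i$ be the probabilities that $i$ has an acceptable, respectively unacceptable, link to $j$ with $t_{ij}<t$. Put $b=\sum_i\pi_i$. Then $\tilde v_j[x](t)$ is $\prod_i(1-\pi_i)$ times the probability of fewer than $k_j$ successes in independent trials with probabilities $\rho_i/(1-\pi_i)\le\eps$. Replacing these probabilities by $\rho_i$ changes the product by at most $e^{-b}\eps b\le\eps$.

A sum of independent Bernoulli variables with means at most $\eps$ is within $\eps$, in total variation, of the Poisson law with the same mean \citep{BH}. Apply this to each of the two factors.
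\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $0<\delta\le1/10$, put $L=\ln(1/\delta)$, and suppose $\eps\le\delta^2/L$. Let $n=\lceil L/\delta\rceil$, so that $n\eps\le2\delta$ and $1/n\le\delta$.

\textbf{Step 1: a truncated system.} Until Step 7, $a$ denotes any solution of
\begin{equation}\label{eq:trunc}
\begin{gathered}
a_i(s)=\sum_j\int_{s'\le s}v_j(t)\one\{v_j(t)>\delta\}\,P_{ij}(ds',dt),\\
v_j=v_j[u],\qquad u_i=e^{-a_i}\one\{a_i\le L\}.
\end{gathered}
\end{equation}
A solution exists by monotone iteration from $0$, because both indicators pass to the limit when $a$ and $v$ increase. Write $b_j=b_j[u]$. The functions $a_i$, $b_j$ and $v_j$ are continuous and monotone. Define
\begin{gather*}
s_i=\max\{s:a_i(s)\le L\},\qquad t_j=\sup\{t:v_j(t)>\delta\},\\
m_i=1-e^{-a_i(s_i)},\qquad q_j=\int_0^{t_j}v_j\,db_j .
\end{gather*}
Since $v_j\le e^{-b_j}$, we have $q_j\le1$. If $s_i<1$ then $m_i=1-\delta$, and if $t_j<1$ then $v_j(t_j)=\delta$. On $D_{ij}=[0,s_i]\times[0,t_j]$ we have $u_iv_j\ge\delta^2$. Hence
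\begin{equation}\label{eq:mass}
\sum_im_i=\sum_{ij}\int_{D_{ij}}u_iv_j\,dP_{ij}=\sum_jq_j,\qquad\sum_{ij}P_{ij}(D_{ij})\le V/\delta^2 .
\end{equation}
We will prove that
\begin{equation}\label{eq:claim}
\sum_i|f_i-m_i|\le C\delta(U+V).
\end{equation}

\textbf{Step 2: a modified offer process.} Give each vacancy an independent deadline $Q_j\in[0,t_j]$ with
\[
\Pr\{Q_j>t\}=e^{-15\delta-5\delta b_j(t)}\qquad(0\le t<t_j).
\]
Give it also a pointer $T_j$, initially $0$. At each moment, the lowest-indexed vacancy that is neither held nor finished raises its pointer at unit speed. It makes an offer whenever the pointer meets the score $t_{ij}$ of one of its links. It finishes after its $k_j$th rejection, or when $T_j=Q_j$. In the latter case it is \emph{discarded} if $Q_j<1$.

Applicant $i$ always rejects offers with score above $s_i$. She is initially \emph{open}, and while open she holds the best of her other offers and rejects the rest. Her exposure is
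\[
A_i(s)=\sum_jP_{ij}\big([0,s]\times[0,T_j]\big),
\]
which is jointly continuous in $s$ and time. She \emph{closes} at the first moment when
\begin{equation}\label{eq:close}
A_i(s)\ge(1-\eps)\big(a_i(s)+4\delta\big)\quad\text{for some }s\le s_i .
\end{equation}
From then on she keeps the offer she holds, if any. A vacancy that later makes her an offer with score at most $s_i$ finishes and is discarded. This does not count as a rejection.

The process ends by time $V$. From Step 4 on, $T_j$ and $A_i$ denote final values.

\textbf{Step 3: a joint bound for applicants.} Put $x_i=e^{-4\delta}u_i$. Condition on the deadlines, choose levels $\tau_j\in[0,1]$, and condition also on the set of links with $t_{ij}<\tau_j$ and on their scores. Call these links \emph{revealed}. Using this information, choose a set $I$ of applicants and thresholds $\sigma_i\le s_i$. Let $O_i$ count the offers with score at most $\sigma_i$ that $i$ receives along unrevealed links while open. We claim that, conditionally,
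\begin{equation}\label{eq:joint}
\Pr\{O_i\ge1\text{ at the end, for all }i\in I\}\le\prod_{i\in I}\big(1-x_i(\sigma_i)\big).
\end{equation}

Let $\Lambda_i$ be the compensator of the counting process $O_i$. It grows only while $i$ is open and a pointer $T_j\ge\tau_j$ is moving that has not met a link to $i$. By independence of links, its increment at pointer position $t$ is then
\[
\frac{P_{ij}([0,\sigma_i]\times dt)}{1-P_{ij}([0,1]\times[0,t])}\le\frac{dA_i(\sigma_i)}{1-\eps}.
\]
So $\Lambda_i$ is continuous, and \eqref{eq:close} gives $\Lambda_i\le a_i(\sigma_i)+4\delta$. Therefore
\[
Z_i=1-x_i(\sigma_i)\,e^{\Lambda_i}\one\{O_i=0\}
\]
is a martingale with values in $[0,1]$. These martingales have finite variation and no common jumps, so their product is a martingale. It starts at the right side of \eqref{eq:joint} and ends at $1$ on the event on the left. This proves the claim.

\textbf{Step 4: a joint bound for vacancies.} Let $X_i\in[0,1]$ be independent of each other and of the market, with $\Pr\{X_i\ge s\}=x_i(s)$ for $0<s\le1$. Put $\chi_i(s)=\one\{s\le X_i\}$. Condition on the deadlines. Take a set $J$ of at most $n$ vacancies, with levels $\tau_j\le t_j$ for $j\in J$ and $\tau_j=0$ otherwise.

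Suppose $T_j\ge\tau_j$ for all $j\in J$. Then each $j\in J$ has fewer than $k_j$ revealed links, and all of them were rejected. For each applicant with a revealed link, let $\sigma_i$ be her best revealed score. If $\sigma_i\le s_i$, that link was beaten by an unrevealed offer received while she was open. If $\sigma_i>s_i$, then $x_i(\sigma_i)=0$. By \eqref{eq:joint}, all revealed links are rejected with conditional probability at most $\prod_i(1-x_i(\sigma_i))$. This product is the probability that $s_{ij}>X_i$ for every revealed link. Different vacancies have independent links, so
\begin{equation}\label{eq:holder}
\Pr\{T_j\ge\tau_j\ \forall j\in J\mid Q\}\le\E\prod_{j\in J}\tilde v_j[\chi](\tau_j)\le\prod_{j\in J}\big\|\tilde v_j[\chi](\tau_j)\big\|_n ,
\end{equation}
where the last step is H\"older's inequality over $X$.

Fix $t\le t_j$, and write $b=b_j(t)$ and $B=b_j[\chi](t)$. The variable $B$ is a sum of independent terms in $[0,\eps]$, with mean $e^{-4\delta}b$. From $e^{-y}\le1-y+y^2/2$ we get
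\[
\E e^{-nB}\le\exp\big(-n(1-n\eps/2)\,\E B\big)\le e^{-n(1-5\delta)b}.
\]
Hence $\|e^{(b-B)_+}\|_n\le(1+e^{5n\delta b})^{1/n}\le e^{\delta+5\delta b}$. The two forms of \eqref{eq:v} give $v_j[\chi](t)\le e^{(b-B)_+}v_j(t)$. Also $3\eps\le3\delta v_j(t)$. So Lemma~\ref{lem:poi} and \eqref{eq:holder} yield
\begin{equation}\label{eq:reachQ}
\Pr\{T_j\ge\tau_j\ \forall j\in J\mid Q\}\le\prod_{j\in J}e^{4\delta+5\delta b_j(\tau_j)}v_j(\tau_j).
\end{equation}
The event $T_j>\tau_j$ requires $Q_j>\tau_j$. Averaging over the deadlines, we obtain, for all fixed levels in $[0,1]$,
\begin{equation}\label{eq:reach}
\Pr\{T_j>\tau_j\ \forall j\in J\}\le\prod_{j\in J}e^{-11\delta}v_j(\tau_j)\one\{\tau_j<t_j\}.
\end{equation}

\textbf{Step 5: few vacancies are discarded.} We first bound the probability that $i$ closes, by the moment method of \citet{SSS}. Fix $s$ and write $A_i(s)=\sum_j\xi_j$, where
\[
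\xi_j=\int_{s'\le s}\one\{T_j>t\}\,P_{ij}(ds',dt)\in[0,\eps].
\]
The sum of $\xi_{j_1}\cdots\xi_{j_n}$ over ordered tuples of distinct indices is at least $(A_i(s)-n\eps)_+^n$, as one sees by summing over one index at a time. By \eqref{eq:reach} and \eqref{eq:trunc}, its expectation is at most $(e^{-11\delta}a_i(s))^n$. Markov's inequality gives
\begin{equation}\label{eq:tail}
\Pr\{A_i(s)>(1-\eps)a_i(s)+2\delta\}\le\Big(\frac{e^{-11\delta}}{1-\eps}\Big)^n\le e^{-10\delta n}\le\delta^{10}.
\end{equation}
If $a_i(s)=0$, the probability is zero.

Choose at most $L/\delta+1\le\delta^{-2}$ points of $[0,s_i]$ so that every $s\le s_i$ has a chosen point $s'\ge s$ with $a_i(s')\le a_i(s)+\delta$. If \eqref{eq:close} ever holds at $s$, then $A_i(s')\ge(1-\eps)(a_i(s')+3\delta)$, so the event in \eqref{eq:tail} occurs at $s'$. Thus $i$ closes with probability at most $\delta^8$.

Given the history up to her closing, a link $ij$ that has not yet been met is present with scores in $D_{ij}$ with probability at most $2P_{ij}(D_{ij})$. By \eqref{eq:mass}, closed applicants cause at most $2\delta^6V\le\delta V$ discards in expectation.

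For the deadlines, apply \eqref{eq:reachQ} with $J=\{j\}$ and $\tau_j=Q_j$. The case $Q_j=0$ has probability at most $15\delta$. The case $0<Q_j<t_j$ contributes at most $5\delta\int_0^{t_j}v_j\,db_j\le5\delta$. The case $Q_j=t_j<1$ contributes at most $v_j(t_j)=\delta$. In total, at most $22\delta V$ vacancies are discarded in expectation.

\textbf{Step 6: counting hires.} Let $f_i'$ be the probability that $i$ is hired in the modified process. Use \eqref{eq:joint} with nothing revealed, $I=\{i\}$ and $\sigma_i=s_i$. This gives
\begin{equation}\label{eq:upper}
f_i'\le1-x_i(s_i)\le m_i+4\delta .
\end{equation}

A vacancy $j$ that is neither filled nor discarded has been rejected by its whole shortlist. Reveal all links of $j$ and no others. By \eqref{eq:joint}, this event is at most as likely as the shortlist having no acceptable link, when links are marked according to $x$. Leaving out one applicant can only raise $\tilde v_j[x]$. Summing over the identity of the first acceptable link, we see that the shortlist contains one with probability at least
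\[
\sum_i\int_{D_{ij}}x_i(s)\,\tilde v_j[x](t)\,P_{ij}(ds,dt)\ge e^{-4\delta}(1-3\delta)q_j\ge q_j-7\delta .
\]
Here we used $\tilde v_j[x]\ge v_j[x]-3\eps\ge(1-3\delta)v_j$ on $[0,t_j]$. Step 5 and \eqref{eq:mass} now give $\sum_if_i'\ge\sum_im_i-29\delta V$. Together with \eqref{eq:upper}, this yields
\begin{equation}\label{eq:l1}
\sum_i|f_i'-m_i|=2\sum_i(f_i'-m_i)_++\sum_i(m_i-f_i')\le8\delta U+29\delta V .
\end{equation}

To return to the true process, take the graph of shortlisted links. Delete the discarded vacancies, and delete the applicants with $s_i<1$ whom the modified process does not hire. Applicants with $s_i<1$ have $m_i=1-\delta$. So by Step 5 and \eqref{eq:l1}, at most $C\delta(U+V)$ agents are deleted in expectation.

The modified matching is stable in the remaining graph. Indeed, suppose a remaining vacancy $j$ prefers a shortlisted applicant $i$ to its outcome. Then $i$ rejected it. If $s_{ij}\le s_i$, she ends with a better offer. If $s_{ij}>s_i$, she either ends with a better offer or has been deleted.

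Now restore the deleted agents one at a time. By Lemma~\ref{lem:stable}(i) and (ii), $\sum_i|f_i-f_i'|\le C\delta(U+V)$. This proves \eqref{eq:claim}.

\textbf{Step 7: removing the truncation.} Let $a^*$ solve \eqref{eq:sys}. We have $a_i^*\le V$ and $v_j[e^{-a^*}]\ge e^{-U}$. So $a^*$ also solves \eqref{eq:trunc} at a sufficiently small level $\delta'\le\delta$, with all $s_i=1$.

Replace each agent by $K$ copies, and give each pair of copies of $i$ and $j$ the measure $P_{ij}/K$. Both $a$ and $a^*$ carry over to this market, whose link probabilities are at most $\eps/K$. For large $K$, \eqref{eq:claim} applies there at both levels $\delta$ and $\delta'$. The triangle inequality and division by $K$ give
\[
\sum_i\big|m_i-(1-e^{-a_i^*(1)})\big|\le C\delta(U+V).
\]
Combine this with \eqref{eq:claim} in the original market. For $\eps$ below an absolute constant, $\delta=\sqrt{\eps\ln(1/\eps)}$ meets our assumptions and proves the theorem. For larger $\eps$ the theorem is trivial.
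\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Let $U=\lceil4e\,\eps^{-1}\ln^2(1/\eps)\rceil$, $d=\eps U$ and $r=U\exp(-1+e^{-d})$. Then $r=U/e+o(1)$ as $\eps\to0$. There are $U$ \emph{prime} vacancies, with offer limit $1$ and $s_{ij}$ uniform on $[0,\frac12]$. There are $W=\lceil r\rceil$ \emph{ordinary} vacancies, with no offer limit and $s_{ij}$ uniform on $[\frac12,1]$. All $p_{ij}=\eps$, and $t_{ij}$ is uniform on $[0,1]$ and independent of $s_{ij}$.

The solution of \eqref{eq:sys} is the same for all applicants, and $a(\frac12)=1-e^{-d}$. Put $z=a(1)-a(\frac12)$, and let $b=b_j[e^{-a}](1)$ for an ordinary vacancy. Then $z=\eps W\phi(b)$ and $b=\eps r\phi(z)$. It follows that $r(1-e^{-z})=W(1-e^{-b})$, so $b\le z$. Therefore
\[
z\ge\eps r\phi(z)\ge\frac{d}{e(1+z)},
\]
and $1+z\ge2\ln(1/\eps)$. The predicted number of applicants not hired is $re^{-z}\le eU\eps^2\to0$.

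In the actual market, let $R$ count the applicants without a prime offer. At least $(R-W)_+$ applicants are not hired. With probability tending to one every prime vacancy has an applicant. Given this, $R$ is the number of empty urns after $U$ balls are thrown into $U$ urns. So $(R-U/e)/\sqrt U$ converges to a centered normal law with variance $e^{-1}-2e^{-2}>0$ \citep{Weiss}. Hence $\E(R-W)_+$ is at least a positive constant times $\sqrt U$. Since $U+V\le3U$, the claim follows.
\end{proof}

\section{Implications for functional form and efficacy}\label{app:impl}

We first show that an approximate solution of \eqref{eq:neutral} gives approximately the right hiring probabilities. For $z\in[0,\infty)^U$, put $b_j(z)=\sum_ip_{ij}\phi(z_i)$ and
\[
h_i(z)=\phi(z_i)\sum_jp_{ij}\Psi_{k_j}\big(b_j(z),c_j-b_j(z)\big).
\]
System \eqref{eq:neutral} says that $h_i(a)=1-e^{-a_i}$ for all $i$.

\begin{lemma}\label{lem:resid}
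For every $z\ge0$, $\ \sum_i|e^{-z_i}-e^{-a_i}|\le\sum_i|1-e^{-z_i}-h_i(z)|$.
\end{lemma}
\begin{proof}
Each $h_i$ is nondecreasing in $z_l$ for $l\ne i$. The total $\sum_ih_i=\sum_jN_{k_j}(c_j,b_j(z)/c_j)$, where vacancies with $c_j=0$ are omitted, is nonincreasing in every coordinate. So for any set $I$, the sum $\sum_{i\in I}h_i$ is nonincreasing in the coordinates in $I$ and nondecreasing in the others. With $I=\{i:z_i>a_i\}$ this gives
\[
\sum_{i\in I}\big(1-e^{-z_i}-h_i(z)\big)\ge\sum_{i\in I}\big(e^{-a_i}-e^{-z_i}\big).
\]
The reverse inequality holds on the complement of $I$. Subtract the two.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:two}]
Put $y(z)=(1-M_G(-z))/(\bar d_Uz)=\E[d\,\phi(dz)]/\bar d_U$, which decreases from $1$. The left side of \eqref{eq:two} increases strictly from $0$. The right side is positive and decreasing. Since $N_k(c,y)\le cy$, the right side is at most the left side at $z=1$. So there is a unique root $z$, and it lies in $(0,1]$.

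Suppose first that $G$ and $\hat G$ have bounded support, so that $\max p_{ij}=O(1/U)$. Take $z_i=d_iz$ and $y=y(z)$. By the law of large numbers, $c_j$ and $b_j$ equal $\hat d_j+o(1)$ and $\hat d_jy+o(1)$, uniformly in $j$. Hence, uniformly in $i$,
\[
\sum_jp_{ij}\Psi_k(b_j,c_j-b_j)=d_i\,\frac{\theta\,\E N_k(\hat d,y)}{\bar d_Uy}+o(1)=z_i+o(1).
\]
Lemma~\ref{lem:resid} and Theorem~\ref{thm:main} give the limit.

In general, replace $d_i$ and $\hat d_j$ in $p_{ij}$ by $\min\{d_i,K\}$ and $\min\{\hat d_j,K\}$. This deletes at most $\zeta_KV$ links in expectation, where $\zeta_K\to0$ as $K\to\infty$. Each deletion changes one shortlist, and so changes $H$ by at most one. The truncated market is of the stated form once the intensities on each side are rescaled by a factor tending to $1$ as $K\to\infty$. Both sides of \eqref{eq:two} converge pointwise, and by strict monotonicity so does the root.

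A nontrivial spread of $\hat G$ strictly lowers the right side of \eqref{eq:two}, by strict concavity. It therefore lowers $z$ and the limit. A nontrivial spread of $G$ strictly lowers $1-M_G(-z)$ and $y(z)$ at every $z>0$. If the limit did not fall, the root would rise and $y$ would fall strictly. The right side of \eqref{eq:two}, which equals the limit, would then fall. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:disp}]
A spread cannot lower an essential supremum. We may therefore spread the intensities in any order while keeping $p_{ij}\le\eps$. For the exact statements, it is enough to show that expected hires are concave in one intensity when the others are fixed.

\underline{Case 1}: \emph{one vacancy, any offer limits.} Write its link probabilities as $\beta w_i$, ignoring applicants with $w_i=0$. Draw independent $\tau_i$ uniform on $[0,1/w_i]$. Include the link to $i$ when $\tau_i\le\beta$, and rank the links by $\tau_i$. This produces the correct law. Condition on the rest of the market, including all applicants' scores for this vacancy. By Lemma~\ref{lem:stable}(iii), expected hires equal
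\[
H(\emptyset)+\sum_{i\in B}g(i)\,w_i\int_0^\beta\pi_i(t)\,dt .
\]
Here $\pi_i(t)$ is the probability that fewer than $k_j$ applicants $l\ne i$ have $\tau_l<t$ and that none of them is in $B$. It is nonincreasing in $t$, so the expression is concave in $\beta$.

\underline{Case 2}: \emph{one applicant, all $k_j=\infty$.} Every link is shortlisted, so Case 1 applies with the sides exchanged.

\underline{Case 3}: \emph{one applicant $i$, all $k_j=1$.} Let $\pi_{lj}$ be the probability that $j$ makes its offer to $l$. Then $1-f_l=\prod_j(1-\pi_{lj})$. The factors are nonnegative and affine in $\alpha_i$. They are all nonincreasing if $l=i$ and all nondecreasing otherwise. Such a product is convex, so every $f_l$ is concave in $\alpha_i$.

\underline{Case 4}: \emph{all applicants, any offer limits.} Condition on the $\beta_j$ and absorb them into $w_{ij}$. Ignore applicants with $\E\alpha_i=0$, and rescale so that $\E\alpha_i=1$. Put $\phi_i(z)=\E[\alpha_i\phi(\alpha_iz)]$. Let $(z_i)$ be the least solution, obtained by iteration from $0$, of
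\[
z_i=\sum_jw_{ij}\Psi_{k_j}(b_j,r_j),\qquad b_j=\sum_iw_{ij}\phi_i(z_i),\qquad r_j=\sum_iw_{ij}-b_j .
\]
Define
\[
\bar H=\sum_i\E\big(1-e^{-\alpha_iz_i}\big)=\sum_jb_j\Psi_{k_j}(b_j,r_j).
\]
A spread lowers each $\phi_i$, because $\alpha\phi(\alpha z)$ is concave in $\alpha$. It therefore raises the $z_i$ and lowers the $b_j$, with $b_j+r_j$ unchanged. By \eqref{eq:N}, it lowers $\bar H$. It remains to show that $|\E H-\bar H|\le C\kappa(\eps)(U+V)$.

Given $\alpha$, apply Lemma~\ref{lem:resid} to the vector $(\alpha_iz_i)$. Put $B_j=\sum_ip_{ij}\phi(\alpha_iz_i)$ and $R_j=\sum_ip_{ij}-B_j$. The right side of the lemma is at most $\sum_jB_j|\Psi_{k_j}(b_j,r_j)-\Psi_{k_j}(B_j,R_j)|$. Dropping subscripts, each term is at most
\[
|B-b|\,\Psi(b,r)+\big|b\Psi(b,r)-B\Psi(B,R)\big| .
\]
The variables $B$ and $R$ are sums of independent terms in $[0,\eps]$, with means $b$ and $r$. So $\E|B-b|\le\sqrt{\eps b}$ and $\E|\sqrt B-\sqrt b|\le\sqrt\eps$, and likewise for $R$. As $\Psi(b,r)\le\min\{1,1/b\}$, the first summand has mean at most $\sqrt\eps$.

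Next, $b\Psi(b,r)$ is the probability of a fixed event for two independent Poisson processes on $[0,1]$ with rates $b$ and $r$. The total variation distance between the processes with rates $b$ and $B$ is at most $|\sqrt B-\sqrt b|$, since their Hellinger affinity is $\exp(-(\sqrt B-\sqrt b)^2/2)$. So the second summand has mean at most $2\sqrt\eps$. The total is at most $3\sqrt\eps\,V$, and Theorem~\ref{thm:main} completes this case.

\underline{The counterexample}. Let $2\le k<\infty$. There are $k$ \emph{busy} applicants, numbered $0,\dots,k-1$, and two further applicants $A$ and $B$. Each busy applicant has $K$ private vacancies, to which nobody else applies, and $A$ has one. There are two other vacancies. The first is linked to $A$ and to applicants $1,\dots,k-1$. The second is linked to $A$, to $B$ and to applicants $1,\dots,k-2$. Applicant $0$ links with probability $\alpha\in[\frac12,1]$ to each of these two and to each of her private vacancies. All other links just described are certain.

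As $K\to\infty$, with probability tending to one every busy applicant has a private offer that she prefers to both shared vacancies. Applicant $A$ is always hired. So $H=k+1+\one\{B\text{ is hired}\}$ with probability tending to one.

The second vacancy ranks $B$ above $A$ with probability $\frac12$, and then hires $B$. With probability $\frac12-\frac\alpha{k+1}$ it ranks $B$ below $A$ and still shortlists her. It then hires $B$ exactly when $A$ rejects it. Independently, the first vacancy shortlists $A$ with probability $1-\frac\alpha{k+1}$. The rejection has probability $\frac23$ if it does and $\frac12$ otherwise. Thus
\[
\E H\to k+\frac32+\Big(\frac12-\frac{\alpha}{k+1}\Big)\Big(\frac23-\frac{\alpha}{6(k+1)}\Big).
\]
This is strictly convex in $\alpha$. For large $K$, spreading $\alpha=\frac34$ to the equally likely values $\frac12$ and $1$ raises $\E H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
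Let $\mu_{ij}=p_{ij}\phi(a_i)\Psi_k(b_j,c_j-b_j)$. Its row sums are $m_i=1-e^{-a_i}$. Its column sums are $q_j=N_k(c_j,y_j)$, where $y_j=b_j/c_j\in(0,1)$. Sums over $j$ omit vacancies with $c_j=0$. Put $F=\sum_im_i=\sum_jq_j$ and $\bar m=F/U$.

\emph{The applicant side.} Define the odds of rejection
\[
\rho(m)=\frac1{\eta(m)}-1=m\int_0^1\frac{s}{1-ms}\,ds .
\]
The integral is increasing in $m$. It is also log-convex, being a mixture of log-convex functions. Hence $m$ times its logarithm is convex. Adding $m\ln m$ shows that $m\ln\rho(m)$ is strictly convex on $[0,1)$.

Let $\omega_j=\ln(1/y_j-1)$ and $\bar\omega=\ln\rho(\bar m)$. Directly from the definitions, $e^{\omega_j}=\sum_i(\mu_{ij}/q_j)\rho(m_i)$. Two applications of Jensen's inequality give
\begin{equation}\label{eq:odds}
\sum_jq_j\omega_j\ge\sum_im_i\ln\rho(m_i)\ge F\bar\omega .
\end{equation}

\emph{The vacancy side.} Let $Y$ be standard exponential, and let $\Gamma$ be an independent gamma variable with shape $k$ and scale $1$. By \eqref{eq:N},
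\[
N_k\Big(e^\lambda,\frac1{1+e^\omega}\Big)=\Pr\big\{\ln Y+\ln(1+e^\omega)\le\lambda,\ \ \ln Y+\omega\le\ln\Gamma\big\}.
\]
The second condition is omitted if $k=\infty$. The conditions define a convex set in $(\ln Y,\ln\Gamma,\lambda,\omega)$, and $\ln Y$ and $\ln\Gamma$ have log-concave densities. Marginals of log-concave functions are log-concave \citep{Prekopa}. So the logarithm of the left side is concave in $(\lambda,\omega)$.

Take its tangent plane at $(\ln\bar d_V,\bar\omega)$, and put $\bar q=N_k(\bar d_V,\eta(\bar m))$. Then
\[
\ln q_j\le\ln\bar q+\nu\ln(c_j/\bar d_V)-\nu'(\omega_j-\bar\omega).
\]
Here $\nu'>0$. Also $\nu\in[0,1]$, because $N_k$ is increasing and concave in $c$ and vanishes at $c=0$. Multiply by $q_j$ and sum. Using \eqref{eq:odds}, the log-sum inequality, and $\sum_j(c_j/\bar d_V)^\nu\le V$, we find
\[
0\ge-\nu'\sum_jq_j(\omega_j-\bar\omega)\ge\sum_jq_j\ln\frac{q_j}{\bar q\,(c_j/\bar d_V)^\nu}\ge F\ln\frac{F}{V\bar q}.
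\]
Hence $\bar m\le\theta N_k(\bar d_V,\eta(\bar m))$, which means $\bar m\le f^*$.

\emph{Equality.} If $\bar m=f^*$, then \eqref{eq:odds} is tight, so all $m_i$ equal $\bar m$ and all $y_j$ equal $\eta(\bar m)$. Strict concavity of $N_k$ in $c$ then forces all $V$ column sums to equal $\bar d_V$. By \eqref{eq:neutral}, the row sums are equal too. Conversely, if row and column sums are constant, then $a_i=-\ln(1-f^*)$ solves \eqref{eq:neutral}.

The bound on $f$ follows from Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ces}]
Write $m=f_\gamma(\theta)$, $q=m/\theta=(1-m^\gamma)^{1/\gamma}$ and $r=1-\eta(m)$. As $c$ runs from $0$ to $\infty$, $N_k(c,\eta(m))$ increases strictly from $0$ to $1-r^k$.

(i) By Theorems~\ref{thm:main} and~\ref{thm:opt}, the large Erd\H{o}s--R\'enyi market has job-finding probability $f^*$. By \eqref{eq:star}, we must therefore show that $q<1-r^k$. This is clear if $k=\infty$. At fixed $m$, $q$ increases with $\gamma$. So for finite $k$ it suffices to prove
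\begin{equation}\label{eq:ces}
-k\ln(1-r^k)<-\ln(1-m^k).
\end{equation}

Write $m=1-e^{-a}$, so that $r=1-\phi(a)$. Put
\[
\sigma=-\frac{\phi'(a)}{\phi(a)}=\frac1a-\frac1{e^a-1}.
\]
This is the mean of the density proportional to $e^{-as}$ on $[0,1]$, so $0<\sigma<\frac12$. One checks that $r=(1-\sigma)m$ and $dr/da=\sigma(1-r)$. Both sides of \eqref{eq:ces} vanish at $a=0$. Their derivatives in $a$ are, respectively,
\[
\frac{k^2\sigma}{\sum_{l=0}^{k-1}r^{-l}}\qquad\text{and}\qquad\frac{k}{\sum_{l=0}^{k-1}m^{-l}} .
\]
The sequences $m^{-l}$ and $(1-\sigma)^{-l}$ both increase with $l$. Chebyshev's sum inequality, the inequality of arithmetic and geometric means, and $e^y\ge ey$ give
\[
\frac{\sum_lr^{-l}}{\sum_lm^{-l}}\ge\frac1k\sum_l(1-\sigma)^{-l}\ge(1-\sigma)^{-(k-1)/2}\ge e^{-1/4}e^{k\sigma/2}\ge\frac{e^{3/4}}2\,k\sigma>k\sigma .
\]
So the first derivative is the smaller one, and \eqref{eq:ces} follows.

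(ii) As $\theta\to0$ we have $m\to0$, $1-q\sim m^\gamma/\gamma$ and $r^k\sim(m/2)^k$. For $\gamma>k$ and small $\theta$, this gives $m>\theta\big(1-(1-\eta(m))^k\big)$. By \eqref{eq:star}, every limit point $m'$ of $f^*$ along the sequence satisfies $m'\le\theta\big(1-(1-\eta(m'))^k\big)$. The right side is decreasing in $m'$, so $m'<m$. Theorem~\ref{thm:opt} completes the proof.
\end{proof}

\end{document}
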